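\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\bap}{\bar{\partial}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{CY/LG Correspondence for $tt^*$ Structures\\ via Integration over the Affine Cone}
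\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tang and Yan that the small $tt^*$ structure of a homogeneous Landau-Ginzburg model is isomorphic to the $tt^*$ structure of the associated Calabi-Yau hypersurface, real structures included. The isomorphism restricts a harmonic form to the cone $\{F=0\}$ and integrates it along the lines of the cone. This map is visibly real. Its compatibility with the Hodge decomposition and the connections is a direct computation, and its compatibility with the metrics is the Poincar\'e-Lelong formula for $F(z)-F(z')$ on the space of collinear pairs. The equality of the Weil-Petersson metrics follows. We also rederive the transition matrix between the two kinds of Landau-Ginzburg periods, although the correspondence no longer depends on it.
\end{abstract}

\tableofcontents

\section{Introduction}
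\subsection{Overview}

Mirror symmetry attaches two B-models to a homogeneous polynomial $F$ of degree $n$ on $\C^n$ with an isolated critical point. One is the Calabi-Yau (CY) hypersurface $\{F=0\}\subset\PP^{n-1}$, whose genus 0 theory is its variation of Hodge structure. The other is the Landau-Ginzburg (LG) model $(\C^n,F)$, which carries the $tt^*$ geometry of Cecotti-Vafa \cite{CV}. The latter is built from the $L^2$ harmonic forms of a twisted Laplacian, whose analysis is due to Klimek-Lesniewski \cite{KL}, Fan \cite{Fan} and Li-Wen \cite{LW}. The CY/LG correspondence says that the two geometries agree.

Griffiths \cite{Gr} and Carlson-Griffiths \cite{CG} described the Hodge filtration and the cup product of the hypersurface through the Jacobi ring, and Cecotti \cite{Ce} compared the two $tt^*$ geometries on physical grounds. Fan-Lan-Yang \cite{FLY1} matched all the data except the real structures. The full correspondence is due to Tang-Yan \cite{TY}. A version with a modified structure on the CY side was proved by Fan-Lan-Yang \cite{FLY2}, using Steenbrink's residue map. The theorem is an input to the recent genus one correspondence \cite{TY2}. For a categorical counterpart, see Brown-Walker \cite{BW}.

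These comparisons pass through the Jacobi ring, where complex conjugation is hard to see. Tang and Yan recover it from periods over Lefschetz thimbles. This takes Agmon estimates, a Riemann bilinear relation for forms that are not square integrable, and the computation of a transition matrix. They then compare the pairings by expressing each as a Grothendieck residue.

We go directly from harmonic forms on $\C^n$ to closed forms on the hypersurface, and use none of these tools. The point is that the twisted differential restricts to the ordinary one on the cone $\{F=0\}$. Apart from classical complex geometry, the proof quotes the Hodge theorem that defines the LG side, and Griffiths' formula for the rank of the CY side.

Three ingredients have antecedents. The $U(1)$ action in \S\ref{sec:charge} is taken from \cite{TY}. Restricting to a zero locus and integrating along fibers is an analogue, for differential forms, of the comparison theorem for Dwork cohomology \cite{DMSS} and of dimensional reduction \cite[Appendix A]{Da}. Studying a pairing through the diagonal and the potential $F(z)-F(z')$ is familiar from matrix factorizations \cite{PV}.

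\subsection{$tt^*$ geometry on the Calabi-Yau side}

Throughout, $n\geq3$, and $F(z,u)$ is a holomorphic family of homogeneous polynomials of degree $n$ in $z\in\C^n$, each with an isolated critical point at $0$. The parameter $u$ runs over a complex manifold $M$. In local coordinates on $M$ we write $\p_i=\p/\p u_i$ and $\psi_i=\p_iF$. The marginal deformation $F=f+\sum u_i\psi_i$ of \cite{TY} is a special case. We usually drop $u$ from the notation.

Let $X=\{F=0\}\subset\PP^{n-1}$, and let $H_{\prim}\to M$ be the bundle with fiber $H^{n-2}(X,\C)_{\prim}$. On a K\"ahler manifold of dimension $m$, Weil's formula \cite[Proposition 1.2.31]{Hu} gives
\begin{equation}\label{weil}
*\alpha=(-1)^{m(m+1)/2}\,i^{p-q}\alpha\qquad\text{for $\alpha$ primitive of type $(p,q)$, $p+q=m$.}
\end{equation}
With $m=n-2$ this describes $*$ on $H_{\prim}$. The $tt^*$ metric is the positive definite Hodge metric $g(\alpha,\beta)=\int_X\alpha\wedge*\bar\beta$. The Gauss-Manin connection splits as
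\[
\nabla^{\GM}=D^{CY}+\bar D^{CY}+C^{CY}+\bar C^{CY}.
\]
Here $D^{CY}+\bar D^{CY}$ preserves the Hodge type and is the Chern connection of $g$. The Kodaira-Spencer map $C^{CY}$ shifts the type by $(-1,1)$, and $\bar C^{CY}$ is its conjugate. Together with complex conjugation, these data form the CY $tt^*$ structure. The Weil-Petersson metric is
\begin{equation}\label{wpcy}
G^{CY}_{i\bar j}=-\p_i\bap_{\bar j}\log g(\Theta,\Theta)=\frac{g(C^{CY}_i\Theta,C^{CY}_j\Theta)}{g(\Theta,\Theta)},
\end{equation}
where $\Theta$ is any local holomorphic frame of $H^{n-2,0}$.

\subsection{$tt^*$ geometry on the Landau-Ginzburg side}

On forms on Euclidean $\C^n$, put $h(\alpha,\beta)=\int_{\C^n}\alpha\wedge*\bar\beta$ and
\[
\bap_F=\bap+dF\wedge,\qquad \p_F=\p+d\bar F\wedge,\qquad d_F=\p_F+\bap_F,\qquad \Delta_F=\{\bap_F,\bap_F^\dagger\}.
\]
The $L^2$ kernels of the operators $\Delta_F$ form a bundle $\HH\to M$, which is stable under complex conjugation. If $\Pi$ is the orthogonal projection onto $\HH$, the $tt^*$ operators are
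\[
D_i=\Pi\circ\p_i,\qquad \bar D_{\bar i}=\Pi\circ\bap_{\bar i},\qquad C_i=\Pi\circ\psi_i,\qquad \bar C_{\bar i}=\Pi\circ\bar\psi_i .
\]
Let $\Jac(F)=\C[z]/(\p F/\p z_1,\dots,\p F/\p z_n)$ and $dz=dz_1\wedge\dots\wedge dz_n$. The spectral flow $\phi\mapsto S(\phi\,dz)$ identifies $\Jac(F)$ with the fiber of $\HH$ (Theorem \ref{hodge}). Let $\Jac(F)'$ be the sum of the graded pieces whose degree is divisible by $n$, and let $\HH'\subset\HH$ be its image. The restriction of the data above to $\HH'$ is the \emph{small $tt^*$ structure}. We set $w_0=S(dz)$ and $G_{i\bar j}=-\p_i\bap_{\bar j}\log h(w_0,w_0)$.

\subsection{Main theorems}

Let $\pi:L\to X$ be the restriction of $\mathcal O(-1)$. The tautological map $b:L\to\C^n$ has as its image the cone $\{F=0\}$. For a harmonic form $w$, define
\[
r(w)=[\pi_*b^*w]\in H^{n-2}(X,\C),
\]
where $\pi_*$ is integration along the fibers.

\begin{thm}[{cf.\ \cite[Theorem 1.4]{TY}}]\label{main}
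The map $n^{-1/2}r$ is an isomorphism $\HH'\to H_{\prim}$ of $tt^*$ structures. That is, it is a bundle isomorphism that commutes with complex conjugation, carries $h$ to $g$, and carries $D,\bar D,C,\bar C$ to $D^{CY},\bar D^{CY},C^{CY},\bar C^{CY}$. It maps the image of the degree $n(k-1)$ part of $\Jac(F)$ onto $H^{n-k-1,k-1}_{\prim}$.
\end{thm}

\begin{thm}[{cf.\ \cite[Theorems 1.1 and 1.3]{TY}}]\label{wp}
We have
\[
G_{i\bar j}=G^{CY}_{i\bar j}=\frac{h\big(S(\psi_i\,dz),S(\psi_j\,dz)\big)}{h(w_0,w_0)}.
\]
\end{thm}

The next result is not used for the first two. We include it to recover the remaining main theorem of \cite{TY}, and to compare $r$ with the residue map. A \emph{thimble} is the cone $\{\lambda y:\lambda\ge0,\ y\in\sigma\}$ over an $(n-1)$-cycle $\sigma$ in $\{F=-1\}$. Harmonic forms decrease rapidly, so the rule $h(\Pi\alpha,w)=h(\alpha,w)$ for $w\in\HH$ extends $\Pi$ to forms $\alpha$ of polynomial growth.

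\begin{thm}[{cf.\ \cite[Theorem 1.2]{TY}}]\label{periods}
For every polynomial $n$-form $A=\phi\,dz$, the sum
\[
\Psi(A)=\sum_{j\geq0}\frac{(-1)^j}{j!}\,\Pi(\bar F^jA)
\]
is finite, and $\int_\gamma e^FA=\int_\gamma e^{F+\bar F}\Psi(A)$ for every thimble $\gamma$.
\end{thm}

\subsection{Organization}

In \S\ref{sec:lg} we collect the facts about harmonic forms that we need. Theorems \ref{main} and \ref{wp} are proved in \S\ref{sec:cylg}. In \S\ref{sec:periods} we prove Theorem \ref{periods} and express $r$ through Griffiths' residues. The appendix contains an elementary decay estimate.

\section{Harmonic Forms and $U(1)$ Charges}\label{sec:lg}
\subsection{Hodge decomposition}

The following theorem is the standard foundation of the LG side. It makes no reference to $X$.

\begin{thm}[Hodge theorem \cite{KL,Fan,LW}]\label{hodge}\leavevmode
\begin{enumerate}[(1)]
\item We have $\bap_F^\dagger=-*\p_{-F}\,*$ and $\Delta_F=\{\p_F,\p_F^\dagger\}=\frac12\{d_F,d_F^\dagger\}$. The operator $\Delta_F$ is self-adjoint with discrete spectrum, and commutes with the adjoint $\Lambda$ of the Lefschetz operator.
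\item Every harmonic form has degree $n$. For each polynomial $n$-form $A=\phi\,dz$ there is a unique harmonic form $S(A)$ such that $S(A)-A=\bap_F\nu$ with $\nu$ smooth of polynomial growth. The map $\phi\mapsto S(\phi\,dz)$ induces an isomorphism $\Jac(F)\to\ker\Delta_F$.
\item The spaces $\ker\Delta_F$ form a smooth subbundle $\HH$ of $M\times L^2$.
\end{enumerate}
\end{thm}

Let $\Sch$ be the space of forms on $\C^n$ with Schwartz coefficients.

\begin{lem}\label{schwartz}\leavevmode
\begin{enumerate}[(1)]
\item A smooth section of $\HH$ is a smooth map $M\to\Sch$.
\item A harmonic form is primitive, and is killed by $\p_F$, $\bap_F$ and their adjoints.
\item If $\alpha\in\Sch$ and $d_F\alpha=0$, then $\alpha-\Pi\alpha\in d_F\Sch$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{decay}: if $v\in L^2$ and $\Delta_Fv\in\Sch$, then $v\in\Sch$, with bounds.

(1) Differentiate $\Delta_Fw=0$ in $u$ and $\bar u$. This expresses $\Delta_F$ of a derivative of $w$ through lower derivatives, with coefficients polynomial in $z,\bar z$. By induction, every derivative is locally bounded in $\Sch$. On bounded subsets of $\Sch$ the $L^2$ topology agrees with that of $\Sch$, by Arzel\`a-Ascoli. So $w$ is smooth as a map to $\Sch$.

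(2) The form $\Lambda w$ is harmonic of degree $n-2$, hence zero. For the rest, integrate by parts in $h(\Delta_Fw,w)=0$.

(3) Solve $\alpha-\Pi\alpha=2\Delta_Fv=d_Fd_F^\dagger v+d_F^\dagger d_Fv$ with $v\in L^2$. Then $v\in\Sch$. The last term lies in both $\ker d_F$ and $d_F^\dagger\Sch$, so it vanishes.
\end{proof}

\subsection{$U(1)$ action}\label{sec:charge}

Write $\varrho_\lambda$ for scalar multiplication by $\lambda\in\C^*$, on $\C^n$ or on a vector bundle. Following \cite[\S3.4]{TY}, put
\[
\Q(\theta)\alpha=e^{inq\theta}\varrho_{e^{i\theta}}^*\alpha\qquad\text{for $\alpha$ of type $(p,q)$.}
\]
We say that $\alpha$ has \emph{charge} $l$ if $\Q(\theta)\alpha=e^{il\theta}\alpha$ for all $\theta$. The operators $\Q(\theta)$ are unitary and independent of $u$. Homogeneity of $F$ gives
\[
\Q(\theta)\p_F=\p_F\Q(\theta),\qquad \Q(\theta)\bap_F=e^{in\theta}\bap_F\Q(\theta).
\]
So $\Q(\theta)$ commutes with $\Delta_F$ and $\Pi$, and also with $S$, by the uniqueness in Theorem \ref{hodge}(2). This has two consequences.
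\begin{itemize}
\item $D$ and $\bar D$ preserve the charge, $C$ raises it by $n$, and $\bar C$ lowers it by $n$.
\item For homogeneous $\phi$, the form $S(\phi\,dz)$ has charge $n+\deg\phi$. Thus $\HH'$ is spanned by the harmonic forms of charge divisible by $n$. Equivalently, it consists of the harmonic forms fixed by $\varrho_\zeta^*$ for all $\zeta$ with $\zeta^n=1$.
\end{itemize}
In particular, $\HH'$ is stable under conjugation and under $D,\bar D,C,\bar C$.

\section{Calabi-Yau/Landau-Ginzburg Correspondence}\label{sec:cylg}
\subsection{Integration over the cone}

For $\alpha\in\Sch$, let $I(\alpha)=\pi_*b^*\alpha$. Concretely, take a local holomorphic frame $e(x)$ of $L$, pull $\alpha$ back by $(s,x)\mapsto se(x)$, and integrate the terms containing $ds\wedge d\bar s$ over $s\in\C$. The result is a smooth form on $X$. The map $I$ commutes with conjugation, lowers bidegrees by $(1,1)$, and satisfies $I\circ\varrho_\lambda^*=I$. Fiber integration commutes with $d$, and $b^*F=0$, so
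\begin{equation}\label{chain}
I(d_F\alpha)=d\,I(\alpha).
\end{equation}
Hence $r(w)=[I(w)]$ is defined for harmonic $w$, and $r(\bar w)=\overline{r(w)}$.

\begin{lem}\label{type}
If $w$ is harmonic of charge $nk$, then $I(w)$ is a closed form of type $(n-k-1,k-1)$.
\end{lem}

\begin{proof}
The map $\varrho_{e^{i\theta}}^*$ multiplies the component $w^{n-q,q}$ by $e^{in(k-q)\theta}$. Since $I\circ\varrho_{e^{i\theta}}^*=I$, we get $I(w^{n-q,q})=0$ unless $q=k$.
\end{proof}

\subsection{The correspondence for the metrics}

\begin{lem}\label{divisor}
Let $N$ be the total space of a holomorphic vector bundle over a compact connected complex manifold, with $\dim N=m+1$. Let $W\not\equiv0$ be a holomorphic function on $N$ that is homogeneous along the fibers. If $\beta$ is a smooth $2m$-form that decreases rapidly along the fibers and satisfies $\bap\beta+dW\wedge\beta=0$, then
\[
\int_{\Div W}\beta=0 .
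\]
\end{lem}

\begin{proof}
The Poincar\'e-Lelong formula \cite[Chapter 3, \S2]{GH} says that the locally integrable form $dW/W$ satisfies $\bap(dW/W)=2\pi i\,[\Div W]$. Choose $\chi\in C_c^\infty(N)$ equal to $1$ near the zero section, and put $\chi_R=\chi\circ\varrho_{1/R}$. Since $dW\wedge\bap\beta=0$ and $dW/W$ is invariant under dilations,
\[
2\pi i\int_{\Div W}\chi_R\beta=\int_N\frac{dW}{W}\wedge\bap(\chi_R\beta)=\int_N\frac{dW}{W}\wedge\bap\chi\wedge\varrho_R^*\beta .
\]
As $R\to\infty$, the form $\varrho_R^*\beta$ tends to $0$ uniformly on the support of $\bap\chi$.
\end{proof}

\begin{prop}\label{metric}
For $w,w'\in\HH'$, the class $r(w)$ is primitive, and
\[
g\big(r(w),r(w')\big)=n\,h(w,w').
\]
\end{prop}

\begin{proof}
\emph{Primitivity.} Let $\omega$ be the Fubini-Study form. By Poincar\'e duality we must show that $\omega\wedge r(w)$ pairs to zero with $H^{n-4}(X)$. By the Lefschetz hyperplane theorem, this group vanishes for odd $n$, and is spanned by $\omega^{(n-4)/2}$ for even $n$. In the even case, apply Lemma \ref{divisor} to $N=\mathcal O_{\PP^{n-1}}(-1)$, with $W$ and $\beta$ the pullbacks of $F$ and $w\wedge\omega^{(n-2)/2}$. The divisor of $W$ is $L$ plus $n$ times the zero section. The zero section maps to the origin of $\C^n$, so $w$ restricts to zero on it. Therefore $\int_Xr(w)\wedge\omega^{(n-2)/2}=0$, as required.

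\emph{The metrics.} Consider the space of collinear pairs
\[
N=\{(x,z,z')\in\PP^{n-1}\times\C^n\times\C^n:\ z,z'\in x\}.
\]
It is the total space of $\mathcal O(-1)^{\oplus2}$, and has dimension $n+1$. Let $p_1,p_2:N\to\C^n$ be the projections, and put
\[
W=F(z)-F(z'),\qquad \beta=p_1^*w\wedge p_2^*(*\bar w').
\]
We have $\bap_Fw=0$. Conjugating the equation $\bap_F^\dagger w'=0$ gives $\bap_{-F}(*\bar w')=0$. Hence $\bap\beta+dW\wedge\beta=0$.

In a local frame $e(x)$ of $\mathcal O(-1)$, write $z=se(x)$ and $z'=te(x)$. Then
\[
W=(s^n-t^n)\,F(e(x)),\qquad\text{so}\qquad \Div W=\sum_{\zeta^n=1}\{z'=\zeta z\}+L\times_XL .
\]
Each component $\{z'=\zeta z\}$ is a copy of the blow-up of $\C^n$ at the origin. The integral of $\beta$ over it is $\int_{\C^n}w\wedge\varrho_\zeta^*(*\bar w')=h(w,w')$, because $w'$ is invariant. The integral over $L\times_XL$ is computed by Fubini's theorem, and no sign arises because the fibers have even dimension. Thus Lemma \ref{divisor} reads
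\begin{equation}\label{key}
n\,h(w,w')+\int_XI(w)\wedge I(*\bar w')=0 .
\end{equation}
Both the form $\bar w'$ and the class $r(\bar w')$ are primitive, so \eqref{weil} applies to them with $m=n$ and $m=n-2$ respectively. The map $I$ preserves $p-q$, and the two exponents $m(m+1)/2$ differ by the odd number $2n-1$. By Lemma \ref{type}, $I(*\bar w')$ is therefore a closed form representing $-*\overline{r(w')}$. Substituting this in \eqref{key} proves the proposition.
\end{proof}

\subsection{The correspondence for the connections}

\begin{prop}\label{flat}
For a smooth section $w$ of $\HH'$, the section $r(w)$ is smooth, and
\[
\nabla^{\GM}_i\,r(w)=r(D_iw+C_iw).
\]
\end{prop}

\begin{proof}
Let $\mathcal X\to M$ be the family of hypersurfaces. Recall Cartan's description of the Gauss-Manin connection \cite[\S9.2]{Vo}: if a form $\xi$ on $\mathcal X$ satisfies $d\xi=\sum du_i\wedge\xi_i+\sum d\bar u_i\wedge\xi_{\bar i}$, then $\nabla_i^{\GM}[\xi|_X]=[\xi_i|_X]$.

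Regard $w$ as a form on $\C^n\times M$. Let $\pi$ and $b$ now denote the maps from $\mathcal O(-1)|_{\mathcal X}$ to $\mathcal X$ and to $\C^n\times M$. By Lemma \ref{schwartz}(1), $\xi=\pi_*b^*w$ is a smooth form on $\mathcal X$, and it restricts to $I(w)$ on each fiber. With $d$ the total differential on $\C^n\times M$, the equation $d_Fw=0$ gives
\[
dw+d(F+\bar F)\wedge w=\sum du_i\wedge(\p_i+\psi_i)w+\sum d\bar u_i\wedge(\bap_{\bar i}+\bar\psi_i)w .
\]
Apply $\pi_*b^*$. Since $b^*F=0$, the left side becomes $d\xi$. Hence
\[
\nabla_i^{\GM}r(w)=[I(\alpha)],\qquad \alpha=(\p_i+\psi_i)w\in\Sch .
\]
The operator $\p_i+\psi_i=e^{-F-\bar F}\p_i\,e^{F+\bar F}$ commutes with $d_F$, so $d_F\alpha=0$. By Lemma \ref{schwartz}(3) and \eqref{chain}, $[I(\alpha)]=r(\Pi\alpha)=r(D_iw+C_iw)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $n^{-1/2}r$ commutes with conjugation, and by Proposition \ref{metric} it is an isometric embedding of $\HH'$ in $H_{\prim}$. Griffiths' theorem \cite{Gr} says that $H^{n-k-1,k-1}_{\prim}$ is isomorphic to the degree $n(k-1)$ part of $\Jac(F)$, for every $k\geq1$. So the two bundles have the same rank, and $r$ is an isomorphism. The assertion about the grading follows from Lemma \ref{type}.

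Let $w$ have charge $nk$. Then $D_iw$ has charge $nk$ and $C_iw$ has charge $n(k+1)$. By Lemma \ref{type}, separating the Hodge types in Proposition \ref{flat} gives
\[
r(D_iw)=D_i^{CY}r(w),\qquad r(C_iw)=C_i^{CY}r(w).
\]
The identities for $\bar D$ and $\bar C$ are the complex conjugates of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
We first check that $\bar Dw_0=0$. At each $u$ we have $w_0-dz=\bap_F\nu$ with $\nu$ of polynomial growth. So $h(w_0-dz,\alpha)=0$ whenever $\alpha\in\Sch$ and $\bap_F^\dagger\alpha=0$. This applies to any section $w$ of $\HH$. It also applies to $\p_iw$, because $\bap_F^\dagger$ depends antiholomorphically on $u$. Differentiating $h(w_0-dz,w)=0$ in $\bar u_i$ therefore gives $h(\bap_{\bar i}w_0,w)=0$, as claimed.

By Theorem \ref{main}, $\Theta=n^{-1/2}r(w_0)$ is a holomorphic frame of $H^{n-2,0}$, and \eqref{wpcy} becomes
\[
G^{CY}_{i\bar j}=G_{i\bar j}=\frac{h(C_iw_0,C_jw_0)}{h(w_0,w_0)}.
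\]
Finally, $\psi_iw_0-S(\psi_i\,dz)$ is $\bap_F$ of a form of polynomial growth, and so is orthogonal to $\HH$. Thus $C_iw_0=S(\psi_i\,dz)$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} does not use the Calabi-Yau condition. If $F$ has any degree $e\geq3$, replace $n$ by $e$ in the definition of $\Q(\theta)$ and in the roots of unity. Griffiths' theorem now involves the degree $ek-n$ part of $\Jac(F)$. The same argument shows that $e^{-1/2}r$ is an isomorphism of $tt^*$ structures from the $\Z_e$-invariant harmonic forms to $H_{\prim}$.
\end{rem}

\begin{rem}
The constant in Proposition \ref{metric} differs from the one printed in \cite[Theorem 5.2]{TY}. This does not affect the correspondence, since a positive constant is absorbed by rescaling. Ours can be tested on $F=z_1z_2$, where $X$ consists of two points. The form $w=\frac i2e^{-|z|^2}dy\wedge d\bar y$, with $y=z_1-\bar z_2$, is harmonic, and $h(w,w)=\pi^2$. Its integrals over the two axes are $\pm\pi$, so $g(r(w),r(w))=2\pi^2$.
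\end{rem}

\section{Lefschetz Thimbles and Period Integrals}\label{sec:periods}
\subsection{The transition matrix}

We prove Theorem \ref{periods} by switching off $\bar F$. This limit is common in the physics literature; see \cite{HIV}.

Call a form \emph{tame} if it is a finite sum of forms of definite charge, all of whose derivatives have polynomial growth. Fix a thimble $\gamma$. For $c\geq0$ and tame $\alpha$, put $d_c=d+dF\wedge{}+c\,d\bar F\wedge$ and
\[
J_c(\alpha)=\int_\gamma e^{F+c\bar F}\alpha,\qquad P_c(\alpha)=\sum_{j\geq0}\frac{(c-1)^j}{j!}\,\Pi(\bar F^j\alpha).
\]
The integral converges because $F(\lambda y)=-\lambda^n$ on $\gamma$. The sum is finite because $\bar F$ lowers the charge by $n$, while nonzero harmonic forms have charge at least $n$. Note that $P_0=\Psi$ and $P_1=\Pi$. Both $T=J$ and $T=P$ satisfy
\begin{equation}\label{rules}
\frac{\p}{\p c}T_c(\alpha)=T_c(\bar F\alpha),\qquad T_c(d_c\nu)=0\quad\text{for tame }\nu .
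\end{equation}
The first identity is immediate. The second is Stokes' theorem for $J$. For $P$ it follows from $P_c(d_c\nu)=\sum_j\frac{(c-1)^j}{j!}\Pi\,d_F(\bar F^j\nu)$ and $\Pi d_F=0$.

\begin{lem}\label{taylor}
Let $w$ be harmonic of charge $l$, and let $w^\circ$ be the holomorphic part of the Taylor series of $w^{n,0}$ at $0$. Then $w^\circ$ is a polynomial form of charge $l$, and
\[
J_0(w^\circ)=J_1(w),\qquad \Psi(w^\circ)=w .
\]
\end{lem}

\begin{proof}
For $0<t\leq1$, put $c=t^{2n}$ and
\[
w_t=\sum_qt^{nq-l}\varrho_t^*w^{n-q,q}.
\]
Consider a term in the Taylor series of $w^{n-q,q}$, of total degree $a$ in $z,dz$ and total degree $a'$ in $\bar z,d\bar z$. The charge condition says that $a-a'=l-nq$. So passing to $w_t$ multiplies this term by $t^{2a'}$, and the terms with $a'=0$ make up the polynomial form $w^\circ$. By Taylor's theorem and the boundedness of $w$, we have $|w_t|\leq C(1+|z|)^l$, and $w_t\to w^\circ$ pointwise as $t\to0$.

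Comparing bidegrees in $\bap_Fw=\p_Fw=0$ gives $(\bap+dF\wedge)w_t=0$ and $(\p+c\,d\bar F\wedge)w_t=0$. Hence $d_cw_t=0$. Let $E=\sum z_j\,\p/\p z_j$. On $w^{n-q,q}$ the Lie derivatives satisfy $\Lie_E-\Lie_{\bar E}=l-nq$, so $t\p_tw_t=2\Lie_{\bar E}w_t$. Also $\{d_c,\iota_{\bar E}\}=\Lie_{\bar E}+nc\bar F$. For $T=J$ or $P$, \eqref{rules} now gives
\[
t\frac{d}{dt}T_c(w_t)=2\,T_c\big(\Lie_{\bar E}w_t+nc\bar Fw_t\big)=2\,T_c(d_c\iota_{\bar E}w_t)=0 .
\]
By dominated convergence, $T_1(w)=T_0(w^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periods}]
We must show that $J_0(A)=J_1(\Psi(A))$. We may assume that $A$ has a charge $l$, and we argue by induction on $l$. For $l<n$ we have $A=0$.

Let $w=S(A)$. Since $\Pi=S$ on polynomial forms, the charge $l$ part of the identity $\Psi(w^\circ)=w$ says that $S(w^\circ)=S(A)$. So there is a holomorphic polynomial $(n-1)$-form $B$ of charge $l-n$ with
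\[
A=w^\circ+dF\wedge B=w^\circ+d_0B-dB .
\]
The identity holds for $w^\circ$ by Lemma \ref{taylor}, for $d_0B$ by \eqref{rules}, and for $dB$ by induction.
\end{proof}

\begin{rem}
Let $\phi_a$ be a homogeneous basis of $\Jac(F)$, ordered by degree. Put $A_a=\phi_a\,dz$, $w_a=S(A_a)$ and $l_a=n+\deg\phi_a$, and let $(h^{ab})$ be the inverse of the matrix $(h(w_a,w_b))$. Write $\Psi(A_a)=\sum_b\T_{ab}w_b$. By Theorem \ref{periods}, $\T$ is the transition matrix between the two kinds of periods. Since $\Pi(\bar F^jA_a)$ has charge $l_a-nj$, we get $\T_{aa}=1$ and
\[
\T_{ab}=\frac{(-1)^j}{j!}\sum_{l_c=l_b}h(\bar F^jA_a,w_c)\,h^{cb}\qquad\text{if }l_a-l_b=nj,\ j\geq1.
\]
All other entries vanish, and in particular $\Psi(dz)=w_0$. This is the form in which the result is stated in \cite{TY}.
\end{rem}

\subsection{Comparison with the residue map}

Let $\phi$ be homogeneous of degree $n(k-1)$. The form $\Omega_\phi=\phi\,\iota_Edz/F^k$ descends to $\PP^{n-1}\setminus X$. Its residue is defined by $\int_{\tau(\delta)}\Omega_\phi=2\pi i\int_\delta\res\Omega_\phi$, where $\tau(\delta)$ is the Leray tube over an $(n-2)$-cycle $\delta$ in $X$.

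\begin{cor}
We have $r(\Psi(\phi\,dz))=2\pi i\,(-1)^{k-1}(k-1)!\,\res\Omega_\phi$. In particular, $r(w_0)=2\pi i\,\res\Omega_1$.
\end{cor}

\begin{proof}
Let $K=\{F=0,\ |z|=1\}$, and let $\hat\delta\subset K$ be the circle bundle over $\delta$. For $y\in K$ and $|t|\leq\epsilon$, the implicit function theorem gives a unique point $\Phi(y,t)$ near $y$ on the line $y+\C\,\overline{(\p F/\p z)(y)}$ with $F(\Phi(y,t))=t$. The cones over $\Phi(\hat\delta,-t)$, for $0\leq t\leq\epsilon$, deform $b(L|_\delta)$ to a thimble $\gamma$ inside $\{F\leq0\}$. For harmonic $w$, the closed form $e^{F+\bar F}w$ decreases rapidly on this set. By Stokes' theorem,
\begin{equation}\label{tube}
\int_\delta r(w)=\int_\gamma e^{F+\bar F}w .
\end{equation}
Uniqueness gives $\Phi(e^{i\theta}y,-\epsilon)=e^{i\theta}\Phi(y,-\epsilon e^{-in\theta})$. So $\Phi(\hat\delta,-\epsilon)$ projects to $-n\,\tau(\delta)$ in $\PP^{n-1}\setminus X$. At the point $\lambda y$ of $\gamma$, where now $F(y)=-1$, we have $\phi\,dz=(-1)^k\lambda^{nk-1}d\lambda\wedge\Omega_\phi$. Therefore
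\[
\int_\gamma e^F\phi\,dz=(-1)^{k}(-n)\int_0^\infty e^{-\lambda^n}\lambda^{nk-1}d\lambda\int_{\tau(\delta)}\Omega_\phi=(-1)^{k-1}(k-1)!\int_{\tau(\delta)}\Omega_\phi .
\]
Combine this with \eqref{tube} and Theorem \ref{periods}.
\end{proof}

Equation \eqref{tube} is the period identity that characterizes the isomorphism in \cite[Theorem 5.1]{TY}. So $r$ is the map of Tang and Yan, up to the choice of orientation of the thimbles.

\appendix
\section{Decay Estimate}

\begin{lem}\label{decay}
If $v\in L^2$ and $\alpha=2\Delta_Fv$ lies in $\Sch$, then $v\in\Sch$. Moreover, $v$ stays bounded in $\Sch$ when $u$ stays in a compact set, $v$ stays bounded in $L^2$, and $\alpha$ stays bounded in $\Sch$.
\end{lem}

\begin{proof}
The operator $2\Delta_F$ is the Witten Laplacian of $F+\bar F$. It has the form $\Delta+V$, where $\Delta$ is the nonnegative Euclidean Laplacian acting on coefficients, and $V$ is $|d(F+\bar F)|^2$ plus a Hermitian matrix linear in the Hessian. The first term is at least a positive multiple of $|z|^{2n-2}$, because $F$ is homogeneous with an isolated critical point. The second is $O(|z|^{n-2})$. Hence $V\geq c|z|^{2n-2}-C$ with $c>0$, locally uniformly in $u$.

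By ellipticity $v$ is smooth. For a real function $\rho\in C_c^\infty(\C^n)$, integration by parts gives
\[
\operatorname{Re}h(\alpha,\rho^2v)=\|\nabla(\rho v)\|^2-\big\||d\rho|\,v\big\|^2+h(V\rho v,\rho v),
\]
and therefore
\[
c\,\big\||z|^{n-1}\rho v\big\|^2\leq C\|\rho v\|^2+\big\||d\rho|\,v\big\|^2+\|\rho\alpha\|\,\|\rho v\| .
\]
Take $\rho=(1+|z|^2)^{m/2}\chi(z/R)$, where $\chi$ is a cutoff equal to $1$ near $0$, and let $R\to\infty$. We find that $|z|^mv\in L^2$ implies $|z|^{m+n-1}v\in L^2$. By induction, $|z|^mv\in L^2$ for all $m\geq0$.

Now apply the interior elliptic estimates for $\Delta v=\alpha-Vv$ on the unit ball centered at $z$. Since $V$ is polynomial, each derivative gained costs at most a fixed power of $1+|z|$. So every Sobolev norm of $v$ on the concentric ball of radius $1/2$ decreases faster than any power of $|z|$, and $v\in\Sch$ by the Sobolev embedding. All these estimates have the stated uniformity.
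\end{proof}

\end{document}
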